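\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{natbib}

\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{condition}[theorem]{Condition}
\newtheorem*{notation}{Notation}

\newcommand{\bx}{{\bf x}}
\newcommand{\bz}{{\bf z}}
\newcommand{\bs}{{\bf s}}
\newcommand{\bt}{{\bf t}}
\newcommand{\bn}{{\bf n}}
\newcommand{\br}{{\bf r}}
\newcommand{\BX}{{\bf X}}
\newcommand{\BY}{{\bf Y}}
\newcommand{\BZ}{{\bf Z}}
\newcommand{\BTheta}{{\bm\Theta}}
\newcommand{\bxi}{{\bm\xi}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\binfty}{\bm{\infty}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rbar}{\overline{\R}}
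\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\rec}{\mathcal{R}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vep}{\varepsilon}

\begin{document}

\title[Extremal clusters of random fields]
{Extremal Clusters of Regularly Varying Random Fields: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 60G70. Secondary 60G55, 60G60.}
\keywords{regular variation, random field, tail field, extremal index, cluster process}

\begin{abstract}
We give a short proof of the theorem of \cite{wu:samorodnitsky:2020} on the extremal clusters of a stationary regularly varying random field. Only one limit over a growing block is computed, that of the difference of two expected products. It yields the block extremal index and the law of the limiting cluster. Its monotonicity shows that the index is positive, and its additivity gives the formulas in terms of the spectral field.
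\end{abstract}

\maketitle

\section{Introduction}

A random vector $\BZ$ in $\R^m$ is regularly varying with index $\alpha>0$ if, as $x\to\infty$,
\begin{equation}\label{e:rv}
\frac{\Prob(x^{-1}\BZ\in\cdot)}{V(x)}\to\mu(\cdot)
\quad\text{vaguely on }\Rbar^m\setminus\{\0\}.
\end{equation}
Here $V$ is a regularly varying function of index $-\alpha$, and $\mu$ is a nonzero Radon measure with no mass at infinite points. Such a measure obeys the scaling relation $\mu(cE)=c^{-\alpha}\mu(E)$, $c>0$; see \cite{resnick:1987}. A random field is jointly regularly varying if each of its finite-dimensional vectors has this property.

Large values of such a field may come in clusters. For stationary sequences these were studied by \cite{davis:hsing:1995}, and \cite{basrak:segers:2009} described them through the tail process. The main limit theorem of \cite{wu:samorodnitsky:2020}, their Theorem 5.2, gives this description for fields on $\Z^k$. It says that, under an anticlustering condition, the tail field vanishes at infinity, the block extremal index exists and is positive, and a block that contains an exceedance converges in law as a point process. The limit is identified in two ways: as the tail field conditioned to have no exceedance before the origin, and by an integral involving only the forward half of the spectral field.

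Existing proofs treat these assertions by separate arguments. Wu and Samorodnitsky obtain positivity by counting exceedances on a sparse grid. They then split the block at its first exceedance and identify subsequential limits, and they refer to \cite{basrak:segers:2009} for the forward formula. \cite{basrak:planinic:2021} prove a finer convergence, in a space of arrays modulo shifts, and deduce positivity from the time-change formula for the tail field; see also \cite{planinic:2023}. In one-dimensional time, \cite{planinic:soulier:2018} use the time-change formula both for positivity and to pass between the two descriptions of the cluster. Forward formulas can also be reached through a limit theorem of their own. This is done for sequences in \cite{segers:2003,segers:2005}, and for fields in Theorem 10 of \cite{passeggeri:wintenberger:2022}, by a telescoping sum that they attribute to Jakubowski and coauthors.

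Our observation is that the first-exceedance decomposition and the forward telescoping sum are two cases of the identity
\begin{equation}\label{e:swap}
\prod_{i=1}^m a_i-\prod_{i=1}^m b_i
=\sum_{j=1}^m\Bigl(\prod_{i<j}b_i\Bigr)(a_j-b_j)\Bigl(\prod_{i>j}a_i\Bigr),
\end{equation}
familiar from Lindeberg's replacement method. We pass to the limit in \eqref{e:swap} once, leaving both factors free. Positivity, the conditional law and the forward formula then follow by choosing the factors. The proof needs no time-change formula, grid estimate, subsequences or space of arrays.

The theorem is not new, nor is the truncation to a finite box that we use in taking the limit. The construction of the tail field and the proof that it vanishes at infinity follow \cite{basrak:segers:2009} and \cite{wu:samorodnitsky:2020}. That the two descriptions of a cluster must agree, being limits of one quantity, is remarked in \cite{planinic:soulier:2018}. What we have not found in earlier work is the limit with two free factors, Lemma \ref{l:main}, and the derivation of the theorem from it.

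Section \ref{sec:tail} constructs the tail field, so that no result of \cite{wu:samorodnitsky:2020} has to be assumed. The limit of products is computed in Section \ref{sec:prod}. The theorem is stated and proved in Section \ref{sec:pp}.

\begin{notation}
Throughout, $\BX=(\BX(\bt):\bt\in\Z^k)$ is a stationary $\R^d$-valued random field. Operations on vectors are coordinatewise, and $\bn\to\binfty$ means that every coordinate of $\bn\in\N^k$ tends to infinity. We put
\[
\rec_\bn=\{\bt\in\Z^k:-\bn<\bt<\bn\},\qquad
\rec^+_\bn=\{\bt\in\Z^k:\0\le\bt<\bn\},
\]
and abbreviate $\rec_{m\ones}$ to $\rec_m$. For a field $\bx$ and $A\subset\Z^k$, let $M_{\bx}(A)=\sup_{\bt\in A}\|\bx(\bt)\|$. Indicators are denoted by $\ind$. We fix an arbitrary invariant order $\prec$ on $\Z^k$, that is, a total order preserved by translations. Results of \cite{wu:samorodnitsky:2020} are numbered as in its arXiv version.
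\end{notation}

\section{The tail field}\label{sec:tail}

The following standard facts are all that we need about regular variation.

\begin{proposition}\label{p:tail}
Let $\BX$ be jointly regularly varying with index $\alpha$. Then $\Prob(\|\BX(\0)\|>x)$ is regularly varying with index $-\alpha$, and there is a random field $\BY$, the tail field, such that
\begin{equation}\label{e:tail}
\calL\bigl(x^{-1}\BX\bigm|\|\BX(\0)\|>x\bigr)\to\calL(\BY),\qquad x\to\infty,
\end{equation}
in finite-dimensional distributions. No $\|\BY(\bt)\|$ has an atom in $(0,\infty)$. The spectral field $\BTheta=\BY/\|\BY(\0)\|$ satisfies
\begin{equation}\label{e:polar}
v^{-\alpha}\,\E G(v\BY)=\int_v^\infty\E G(y\BTheta)\,d(-y^{-\alpha})
\end{equation}
for every $v>0$ and every bounded measurable $G$.
\end{proposition}

\begin{proof}
Apply \eqref{e:rv} to $(\BX(\bt):\bt\in A)$ for a finite set $A\ni\0$. By scaling, the sets $\{\|\bx(\bt)\|=c\}$, $c>0$, are $\mu$-null. Hence
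\[
\Prob(\|\BX(\bt)\|>x)/V(x)\to\mu(\|\bx(\bt)\|>1).
\]
This limit is the same for all $\bt\in A$ by stationarity, and it is positive, since otherwise scaling would give $\mu=0$. So the tail of $\|\BX(\0)\|$ is regularly varying, and on $A$ the laws in \eqref{e:tail} converge to $\mu$ conditioned on $\{\|\bx(\0)\|>1\}$. These limits are consistent as $A$ varies, and Kolmogorov's theorem provides $\BY$. The null sets above give the claim about atoms. Scaling also gives
\[
\Prob(\|\BY(\0)\|>y,\ \BTheta\in E)=y^{-\alpha}\,\Prob(\BTheta\in E),\qquad y\ge1,
\]
for cylinder sets $E$, and hence for all measurable $E$. This proves \eqref{e:polar} for $v=1$. A change of variable gives the general case.
\end{proof}

\begin{remark}
Theorem 2.1 of \cite{wu:samorodnitsky:2020} also contains a converse, which we do not use: if \eqref{e:tail} holds and $\Prob(\|\BY(\0)\|>y)=y^{-\alpha}$ for $y\ge1$, then $\BX$ is jointly regularly varying. Here is a proof. The hypothesis makes the tail of $\|\BX(\0)\|$ regularly varying. Let $A$ be finite and let $g$ be continuous with compact support in $(\Rbar^d)^A\setminus\{\0\}$, say $g(\bx)=0$ for $M_\bx(A)\le2v$. With $w(\bz)=\min\{(\|\bz\|-v)_+,1\}$, split $g$ into the bounded continuous functions $g_\bt(\bx)=g(\bx)w(\bx(\bt))/\sum_{\bs\in A}w(\bx(\bs))$, where $0/0=0$. Since $g_\bt$ vanishes unless $\|\bx(\bt)\|>v$, stationarity gives
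\[
\frac{\E g(x^{-1}\BX)}{\Prob(\|\BX(\0)\|>x)}\to v^{-\alpha}\sum_{\bt\in A}\E g_\bt\bigl(v\BY(\cdot-\bt)\bigr).
\]
Thus a vague limit exists. It is nonzero and has no mass at infinite points because the marginal tail is regularly varying.
\end{remark}

\section{Products over a block}\label{sec:prod}

From now on $\BX$ is jointly regularly varying with index $\alpha$. We consider arrays of thresholds $(u_\bn)$ such that
\begin{equation}\label{e:u}
n_1\cdots n_k\,\Prob(\|\BX(\0)\|>u_\bn)\to\tau\quad\text{for some }\tau\in(0,\infty).
\end{equation}
Our assumption is Condition 5.1 of \cite{wu:samorodnitsky:2020}. As in their proof, one array of block sizes serves all thresholds.

\begin{condition}\label{c:ac}
There is an array $(\br_\bn)$ increasing to $\binfty$, with $\br_\bn/\bn\to\0$, such that every array $(u_\bn)$ obeying \eqref{e:u} satisfies
\[
\lim_{m\to\infty}\limsup_{\bn\to\binfty}
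\Prob\bigl(M_\BX(\rec_{\br_\bn}\setminus\rec_m)>u_\bn\bigm|\|\BX(\0)\|>u_\bn\bigr)=0.
\]
\end{condition}

Fix such arrays, and write
\[
B_\bn=\rec^+_{\br_\bn},\qquad \bxi_\bn=\BX/u_\bn,\qquad p_\bn=\Prob(\|\BX(\0)\|>u_\bn).
\]
For $v>0$, let $\Prob_{\bn,v}$ and $\E_{\bn,v}$ denote probability and expectation given $\|\bxi_\bn(\0)\|>v$. By Proposition \ref{p:tail},
\begin{equation}\label{e:level}
\frac{\Prob(\|\bxi_\bn(\0)\|>v)}{p_\bn}\to v^{-\alpha},
\end{equation}
and under $\Prob_{\bn,v}$ the field $\bxi_\bn$ converges to $v\BY$ in finite-dimensional distributions. In particular $(vu_\bn)$ also obeys \eqref{e:u}, so Condition \ref{c:ac} gives
\begin{equation}\label{e:eps}
\vep_m(v):=\limsup_{\bn\to\binfty}
\Prob_{\bn,v}\bigl(M_{\bxi_\bn}(\rec_{\br_\bn}\setminus\rec_m)>v\bigr)\to0,\qquad m\to\infty.
\end{equation}

Let $\calA$ be the class of measurable functions $a:\R^d\to[0,1]$ that equal $1$ near the origin and are continuous off the sphere $\{\|\bz\|=1\}$. For $a\in\calA$ and $A\subset\Z^k$, put
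\[
a_A(\bx)=\prod_{\bt\in A}a(\bx(\bt)).
\]
Infinite products are well defined, as the factors lie in $[0,1]$. We write $a_\prec$, $a_\succ$ and $a_\succeq$ when $A$ is $\{\bt\prec\0\}$, $\{\bt\succ\0\}$ and $\{\bt\succeq\0\}$, respectively.

\begin{lemma}\label{l:main}
Under Condition \ref{c:ac}, for all $a,b\in\calA$ the limit
\begin{equation}\label{e:Dlim}
D(a,b)=\lim_{\bn\to\binfty}\frac{\E a_{B_\bn}(\bxi_\bn)-\E b_{B_\bn}(\bxi_\bn)}{|B_\bn|\,p_\bn}
\end{equation}
exists and is finite, and
\begin{equation}\label{e:Dint}
D(a,b)=\int_0^\infty\E\bigl[b_\prec(y\BTheta)\,(a-b)(y\BTheta(\0))\,a_\succ(y\BTheta)\bigr]\,d(-y^{-\alpha}).
\end{equation}
\end{lemma}

\begin{proof}
Choose $v>0$ such that $a=b=1$ on $\{\|\bz\|\le v\}$. For $A\subset\Z^k$, define
\[
G_A(\bx)=\prod_{\bs\in A,\,\bs\prec\0}b(\bx(\bs))\cdot(a-b)(\bx(\0))\cdot\prod_{\bs\in A,\,\bs\succ\0}a(\bx(\bs)).
\]
Then $|G_A|\le1$, and $G_A(\bx)=0$ unless $\|\bx(\0)\|>v$. List the points of $B_\bn$ in the order $\prec$ and apply \eqref{e:swap}. Since the order is invariant,
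\[
a_{B_\bn}(\bx)-b_{B_\bn}(\bx)=\sum_{\bt\in B_\bn}G_{B_\bn-\bt}\bigl(\bx(\bt+\cdot)\bigr).
\]
By stationarity, the ratio in \eqref{e:Dlim} therefore equals
\begin{equation}\label{e:avg}
\frac{\Prob(\|\bxi_\bn(\0)\|>v)}{p_\bn}\cdot
\frac1{|B_\bn|}\sum_{\bt\in B_\bn}\E_{\bn,v}\,G_{B_\bn-\bt}(\bxi_\bn).
\end{equation}

Fix $m$. Since $\br_\bn\to\binfty$, all but a vanishing proportion of the points $\bt\in B_\bn$ satisfy $\rec_m\subset B_\bn-\bt\subset\rec_{\br_\bn}$. For these points, $G_{B_\bn-\bt}(\bxi_\bn)=G_{\rec_m}(\bxi_\bn)$ outside the event in \eqref{e:eps}, because the additional factors equal $1$. The function $G_{\rec_m}$ involves finitely many coordinates and is a.s.\ continuous at $v\BY$, as no $\|\BY(\bt)\|$ has an atom at $1/v$. Thus $\E_{\bn,v}G_{\rec_m}(\bxi_\bn)\to\E G_{\rec_m}(v\BY)$, and
\[
\limsup_{\bn\to\binfty}\Bigl|\frac1{|B_\bn|}\sum_{\bt\in B_\bn}\E_{\bn,v}\,G_{B_\bn-\bt}(\bxi_\bn)-\E G_{\rec_m}(v\BY)\Bigr|\le2\vep_m(v).
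\]
Let $m\to\infty$. By \eqref{e:level}, \eqref{e:eps} and bounded convergence, \eqref{e:avg} tends to $v^{-\alpha}\E G_{\Z^k}(v\BY)$. By \eqref{e:polar} this is the integral in \eqref{e:Dint}, whose integrand vanishes for $y\le v$.
\end{proof}

Two properties of $D$ can be read off from \eqref{e:Dlim}:
\begin{align}
D(1,b)&\ge D(1,b')\quad\text{if }b\le b',\label{e:mono}\\
D(a,b)&=D(a,1)-D(b,1).\label{e:add}
\end{align}

\section{The extremal index and the limit of the cluster process}\label{sec:pp}

The block extremal index and the half space extremal index are
\[
\theta_{\rm b}=\lim_{\bn\to\binfty}\frac{\Prob(M_\BX(B_\bn)>u_\bn)}{|B_\bn|\,p_\bn},
\qquad
\theta_{\rm half}=\Prob\Bigl(\sup_{\bt\prec\0}\|\BY(\bt)\|\le1\Bigr).
\]
The first is said to exist if the limit exists and is the same for all arrays $(u_\bn)$ obeying \eqref{e:u}. On $\Rbar^d\setminus\{\0\}$, consider the point processes
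\[
C_\bn=\sum_{\bt\in B_\bn}\delta_{\BX(\bt)/u_\bn},\qquad C=\sum_{\bt\in\Z^k}\delta_{\BY(\bt)},
\]
with points at the origin discarded. We use the classical criterion in Proposition 3.19 of \cite{resnick:1987}: point processes $N_j$ on this space converge weakly, in the vague topology, to a point process $N$ if and only if $\E e^{-N_j(f)}\to\E e^{-N(f)}$ for every nonnegative continuous $f$ with compact support. Such an $f$ is extended by $f(\0)=0$.

\begin{theorem}[\citealp{wu:samorodnitsky:2020}, Theorem 5.2]\label{t:main}
Let $\BX$ be a stationary $\R^d$-valued random field, jointly regularly varying with index $\alpha>0$, that satisfies Condition \ref{c:ac}. Let $\prec$ be any invariant order.
\begin{enumerate}
\item[(i)] Almost surely, $\|\BY(\bt)\|\to0$ as $\|\bt\|_\infty\to\infty$.
\item[(ii)] The block extremal index exists, is positive, and
\begin{equation}\label{e:theta}
\theta_{\rm b}=\theta_{\rm half}
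=\E\Bigl[\max_{\bt\succeq\0}\|\BTheta(\bt)\|^\alpha-\max_{\bt\succ\0}\|\BTheta(\bt)\|^\alpha\Bigr].
\end{equation}
\item[(iii)] The law of $C_\bn$ given $M_\BX(B_\bn)>u_\bn$ converges weakly, in the space of Radon measures on $\Rbar^d\setminus\{\0\}$, to the law of $C$ given $\max_{\bt\prec\0}\|\BY(\bt)\|\le1$.
\item[(iv)] For nonnegative continuous $f$ with compact support in $\Rbar^d\setminus\{\0\}$, the Laplace functional of this limit law is
\begin{equation}\label{e:laplace}
\begin{split}
\Psi_C(f)=\theta_{\rm half}^{-1}\int_0^\infty\E\Bigl[
&e^{-\sum_{\bt\succeq\0}f(y\BTheta(\bt))}\,\ind\bigl(y\max_{\bt\succeq\0}\|\BTheta(\bt)\|>1\bigr)\\
&-e^{-\sum_{\bt\succ\0}f(y\BTheta(\bt))}\,\ind\bigl(y\max_{\bt\succ\0}\|\BTheta(\bt)\|>1\bigr)\Bigr]\,d(-y^{-\alpha}).
\end{split}
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Vanishing at infinity.} For $0<v\le1$ and $K>m$, the portmanteau theorem and \eqref{e:level} give
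\[
\Prob\bigl(M_\BY(\rec_K\setminus\rec_m)>v\bigr)
\le\liminf_{\bn\to\binfty}\Prob_{\bn,1}\bigl(M_{\bxi_\bn}(\rec_K\setminus\rec_m)>v\bigr)
\le v^{-\alpha}\vep_m(v).
\]
Letting $K\to\infty$ and then $m\to\infty$, we see that a.s.\ only finitely many $\|\BY(\bt)\|$ exceed $v$. This proves (i). In particular, $C$ is a Radon measure and the maxima in the statement are attained.

\smallskip
\emph{The limit.} Let $f$ be as in (iv), and take the following members of $\calA$:
\[
h(\bz)=\ind(\|\bz\|\le1),\qquad a=e^{-f},\qquad b=ah.
\]
For every $A\subset\Z^k$,
\begin{equation}\label{e:ab}
a_A(\bx)-b_A(\bx)=e^{-\sum_{\bt\in A}f(\bx(\bt))}\,\ind\bigl(M_\bx(A)>1\bigr).
\end{equation}
Since $\|\BTheta(\0)\|=1$, we have $(a-b)(y\BTheta(\0))=a(y\BTheta(\0))\ind(y>1)$. So Lemma \ref{l:main} and \eqref{e:polar} with $v=1$ give
\begin{equation}\label{e:first}
\lim_{\bn\to\binfty}\frac{\E\bigl[e^{-C_\bn(f)}\ind(M_\BX(B_\bn)>u_\bn)\bigr]}{|B_\bn|\,p_\bn}
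=D(a,b)
=\E\Bigl[e^{-C(f)}\ind\bigl(\max_{\bt\prec\0}\|\BY(\bt)\|\le1\bigr)\Bigr].
\end{equation}
The case $f=0$ says that $\theta_{\rm b}$ exists and that $\theta_{\rm b}=D(1,h)=\theta_{\rm half}$.

\smallskip
\emph{Positivity.} Let $J$ be the number of $\bt\prec\0$ with $\|\BY(\bt)\|>1$. By (i), $J<\infty$ a.s. Hence \eqref{e:mono}, \eqref{e:Dint} and \eqref{e:polar} give
\[
\theta_{\rm b}=D(1,h)\ge D\Bigl(1,\frac{1+h}{2}\Bigr)=\frac12\,\E\,2^{-J}>0.
\]
We may now divide \eqref{e:first} by its case $f=0$. The result is that the conditional Laplace functional of $C_\bn$ converges to that of $C$. This proves (iii), and shows that $\Psi_C(f)=D(a,b)/\theta_{\rm half}$.

\smallskip
\emph{The forward formulas.} For $c\in\calA$, \eqref{e:Dint} reads
\[
D(c,1)=\int_0^\infty\E\bigl[c_\succeq(y\BTheta)-c_\succ(y\BTheta)\bigr]\,d(-y^{-\alpha}).
\]
Therefore, by \eqref{e:add},
\[
D(a,b)=\int_0^\infty\E\bigl[(a_\succeq-b_\succeq)(y\BTheta)-(a_\succ-b_\succ)(y\BTheta)\bigr]\,d(-y^{-\alpha}),
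\]
and \eqref{e:ab} turns this into \eqref{e:laplace}. When $f=0$, the expression inside the expectation is nonnegative, so we may integrate in $y$ first. Since $\int_0^\infty\ind(yS>1)\,d(-y^{-\alpha})=S^\alpha$ for $0\le S<\infty$, we obtain the last equality in \eqref{e:theta}.
\end{proof}

\begin{remark}
The order does not appear in \eqref{e:Dlim}. Hence neither $\theta_{\rm half}$ nor the limit law in (iii) depends on the invariant order chosen.
\end{remark}

\end{document}
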